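\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\demph}[1]{\textbf{#1}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\IGL}{\mathsf{IGL}}
\newcommand{\labKfour}{\ell\mathsf{K4}}
\newcommand{\labIKfour}{\ell\mathsf{IK4}}
\newcommand{\mlIKfour}{\mathsf{m}\ell\mathsf{IK4}}
\newcommand{\labIGL}{\ell\IGL}
\newcommand{\mlIGL}{\mathsf{m}\ell\IGL}
\newcommand{\birelIGL}{\mathscr{B}\IGL}
\newcommand{\predIGL}{\mathscr{P}\IGL}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RB}{\mathrel{R^{\B}}}
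\newcommand{\R}{\mathbf{R}}
\newcommand{\Prop}{\mathsf{Pr}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\lf}[2]{#1\,{:}\,#2}
\newcommand{\rl}[3]{{\scriptstyle #1}\,\dfrac{#2}{#3}}

\title{Intuitionistic G\"odel-L\"ob logic, with one formula on the right:\\ a direct completeness proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das, van der Giessen and Marin characterised the intuitionistic G\"odel-L\"ob logic $\IGL$ in four ways: by a non-wellfounded labelled calculus $\labIGL$, by its multi-succedent variant, by birelational models and by predicate models. Their completeness proof combines analytic determinacy with an infinitary cut-elimination procedure. Aguilera and Pacheco later replaced the first ingredient by an argument with cyclic proofs.

We give a short, self-contained proof of the whole equivalence that needs neither ingredient. The countermodel is read off directly from a failed search in the single-succedent calculus. The only results we import are K\"onig's lemma and Ramsey's theorem for pairs. The proof also shows that $\labIGL$ is complete without cut.
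\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{G\"odel-L\"ob logic} ($\GL$) is the modal logic of provability in Peano Arithmetic~\cite{Solovay}. Its frames are the transitive ones without infinite paths. Although this condition is not first-order, it has a natural counterpart in proof theory: one keeps the rules for transitive frames and admits \emph{non-wellfounded} proofs, whose infinite branches express arguments by infinite descent~\cite{Shamkanov}.

Intuitionistic versions of $\GL$ have mostly been studied with $\Box$ as the only modality (e.g.~\cite{vdGI}). Das, van der Giessen and Marin~\cite{DGM} introduced a version $\IGL$ with both $\Box$ and $\Diamond$, along the lines of Simpson's thesis~\cite{Simpson}. Their main theorem says that a non-wellfounded labelled calculus $\labIGL$, with one formula on the right of each sequent, is sound and complete for a class $\birelIGL$ of birelational models. It also identifies this logic with those of a multi-succedent calculus $\mlIGL$ and of a class $\predIGL$ of predicate models.

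Their completeness proof has two difficult parts. The first extracts a countermodel from a failed search in $\mlIGL$. To keep infinite paths out of that model it uses lightface analytic determinacy, which goes beyond $\mathrm{ZFC}$. The second returns from $\mlIGL$ to $\labIGL$. It passes through a third calculus, with disjunctions of labelled formulas, and removes the cuts on these by an infinite sequence of reductions, whose limit must then be shown to be a proof. Aguilera and Pacheco~\cite{AP} brought the first part within $\mathrm{ZFC}$ by stopping the search at \emph{loops}. Their calculus is again multi-succedent, so the second part is still needed to reach $\labIGL$.

\paragraph*{Contribution}
We prove the full theorem by searching in $\labIGL$ itself. Completeness takes three steps.
\begin{enumerate}
\item A finite derivation whose branches end in axioms or loops unfolds into a cut-free proof in $\labIGL$ (Section~\ref{sec:search}).
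\item A branch of the search whose labels contain an infinite path also contains a loop (Section~\ref{sec:paths}).
\item If there is no derivation as in (1), then the partial branches that cannot be finished supply the worlds of a countermodel, which has no infinite path by (2) (Section~\ref{sec:completeness}).
\end{enumerate}

The main saving is in (3). A multi-succedent sequent lists the formulas that a world must falsify. We use instead the goals that the search can reach from that world, without enlarging the left-hand side, and still fail to finish. This one definition makes the third calculus, the cut reductions and the limit argument unnecessary. We also need no invertibility lemmas and no division of the search into phases, and an inductive definition takes the place of the proof search game. Having a single goal helps in (2) as well, where only two cases arise. The weak form of Kruskal's theorem used there is proved in full.

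The system $\mlIGL$ plays no part in completeness: it lies trivially between $\labIGL$ and the semantics, as shown in Figure~\ref{fig:tour}. All proofs are given in the appendices.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\node (cf) at (0,0) {cut-free $\labIGL$};
\node (l) at (0,1.8) {$\labIGL$};
\node (m) at (3.5,1.8) {$\mlIGL$};
\node (b) at (8,1.8) {$\birelIGL$};
\node (p) at (8,0) {$\predIGL$};
\draw[->] (cf) to node[left] {\small trivial} (l);
\draw[->] (l) to node[above] {\small trivial} (m);
\draw[->] (m) to node[above] {\small Theorem~\ref{thm:sound}} (b);
\draw[->] (b) to node[right] {\small Proposition~\ref{prop:pred}} (p);
\draw[->] (p) to node[above] {\small Theorem~\ref{thm:complete}} (cf);
\end{tikzpicture}
\caption{The inclusions of logics that make up Theorem~\ref{thm:main}.}
\label{fig:tour}
\end{figure}

\paragraph*{Other related work}
The use of loops for $\IGL$ is due to Aguilera and Pacheco~\cite{AP}. Closest to steps (1) and (2) is Lyon's work on intuitionistic Grzegorczyk logic~\cite{Lyon}, in multi-succedent nested sequents. There loops are homomorphisms, progress is shown using the order in which nodes are created, and loops are found by Kruskal's theorem~\cite{Kruskal} together with an analysis of where formulas on the right are deleted. Our Proposition~\ref{prop:unfold} and Lemma~\ref{lem:path} are single-succedent counterparts of Theorems~5.6 and~6.8 of~\cite{Lyon}, and we claim no priority for those ideas. Lemma~\ref{lem:forest} is proved by Nash-Williams' minimal bad sequence argument~\cite{NW}. The shape of our truth lemma comes from semantic proofs of cut-elimination for intuitionistic logic, such as Hermant's~\cite{Hermant}; we adapt it to a notion of consistency that depends on the whole branch. Section~\ref{sec:sound} follows~\cite{Simpson,DGM} and is included to keep the paper self-contained.

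Fern\'andez-Duque~\cite{FD} has shown a Hilbert calculus complete for $\birelIGL$. Deriving its axioms would give another route to the completeness of $\labIGL$, with cut. His proof, which establishes more than is needed for that purpose, is a much longer selection argument with a transfinite induction based on Kruskal's theorem. The same theorem underlies Piazza's decision procedure for $\mathsf{IK4}$~\cite{Piazza}.

\section{Preliminaries on intuitionistic G\"odel-L\"ob logic}\label{sec:prelim}

The definitions in this section are those of~\cite{DGM}.

\subsection{Language and semantics}

\demph{Formulas} are built from propositional symbols $p\in\Prop$ and $\bot$ using $\land,\lor,\to,\Box,\Diamond$.

\begin{definition}[Birelational models]
A \demph{birelational model} $\B=(W,\leq,R^\B,V)$ consists of a nonempty poset $(W,\leq)$, a monotone map $V:W\to\mathcal P(\Prop)$ and a relation $R^\B$ on $W$ such that:
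\begin{itemize}
\item[(F1)] if $w\leq w'$ and $w\RB v$, then $w'\RB v'$ for some $v'\geq v$;
\item[(F2)] if $w\RB v$ and $v\leq v'$, then $w'\RB v'$ for some $w'\geq w$.
\end{itemize}
We put $w\vDash p$ iff $p\in V(w)$, evaluate $\bot,\land,\lor$ locally, and put:
\begin{itemize}
\item $w\vDash B\to C$ iff every $w'\geq w$ satisfying $B$ satisfies $C$;
\item $w\vDash\Box B$ iff $v\vDash B$ whenever $w\leq w'\RB v$;
\item $w\vDash\Diamond B$ iff $v\vDash B$ for some $v$ with $w\RB v$.
\end{itemize}
The model belongs to $\birelIGL$ if $R^\B$ is transitive and there is no infinite sequence $w_0\leq v_0\RB w_1\leq v_1\RB\cdots$. We write $\birelIGL\vDash A$ if $A$ holds at all worlds of all such models.
\end{definition}

Satisfaction is \demph{monotone} along $\leq$, by induction on formulas, using (F1) for $\Diamond$.

\begin{definition}[Predicate models]
A \demph{Kripke structure} $\K$ consists of a nonempty poset $(W,\leq)$ and, for each $w\in W$, a nonempty set $D_w$, a relation $R_w$ on $D_w$ and sets $\Prop_w(p)\subseteq D_w$, all increasing with $w$. For $d\in D_w$ we put $w\vDash\lf dp$ iff $d\in\Prop_w(p)$, evaluate $\bot,\land,\lor$ locally, and put:
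\begin{itemize}
\item $w\vDash\lf d{B\to C}$ iff, for all $v\geq w$, $v\vDash\lf dB$ implies $v\vDash\lf dC$;
\item $w\vDash\lf d{\Box B}$ iff $v\vDash\lf eB$ whenever $v\geq w$ and $dR_ve$;
\item $w\vDash\lf d{\Diamond B}$ iff $w\vDash\lf eB$ for some $e$ with $dR_we$.
\end{itemize}
The structure belongs to $\predIGL$ if each $R_w$ is transitive and there are no $w_0\leq w_1\leq\cdots$ and $d_i\in D_{w_i}$ with $d_iR_{w_{i+1}}d_{i+1}$ for all $i$. We write $\predIGL\vDash A$ if $w\vDash\lf dA$ for all such structures, all $w$ and all $d\in D_w$.
\end{definition}

\subsection{Labelled calculi and non-wellfounded proofs}

Fix a countably infinite set of \demph{labels}. A \demph{sequent} $\R,\Gamma\seq\Delta$ consists of a finite set $\R$ of atoms $xRy$ and finite multisets $\Gamma,\Delta$ of labelled formulas $\lf xB$. Figure~\ref{fig:rules} shows the classical system $\labKfour$. Its subsystem $\mlIKfour$ requires $\Delta$ to be empty in ${\to}\text{-}r$ and $\Box\text{-}r$. The further subsystem $\labIKfour$ requires exactly one formula on the right of every sequent. A \demph{fresh} label is one that occurs nowhere lower on the branch.\footnote{This reading is implicit in the elimination of $\mathsf{th}$ in~\cite{DGM}. It prevents a trace from passing between unrelated uses of one name.}

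\begin{figure}[t]
\footnotesize
\begin{gather*}
\rl{\mathsf{id}}{}{\R,\lf xp\seq\lf xp}\qquad
\rl{\bot\text{-}l}{}{\R,\Gamma,\lf x\bot\seq\Delta}\qquad
\rl{\mathsf{cut}}{\R,\Gamma\seq\Delta,\lf xB\quad\R,\Gamma',\lf xB\seq\Delta'}{\R,\Gamma,\Gamma'\seq\Delta,\Delta'}\\[1ex]
\rl{\mathsf w\text{-}l}{\R,\Gamma\seq\Delta}{\R,\Gamma,\lf xB\seq\Delta}\qquad
\rl{\mathsf w\text{-}r}{\R,\Gamma\seq\Delta}{\R,\Gamma\seq\Delta,\lf xB}\qquad
\rl{\mathsf{th}}{\R,\Gamma\seq\Delta}{\R,\R',\Gamma\seq\Delta}\\[1ex]
\rl{\mathsf c\text{-}l}{\R,\Gamma,\lf xB,\lf xB\seq\Delta}{\R,\Gamma,\lf xB\seq\Delta}\qquad
\rl{\mathsf c\text{-}r}{\R,\Gamma\seq\Delta,\lf xB,\lf xB}{\R,\Gamma\seq\Delta,\lf xB}\qquad
\rl{\mathsf{tr}}{\R,xRy,yRz,xRz,\Gamma\seq\Delta}{\R,xRy,yRz,\Gamma\seq\Delta}\\[1ex]
\rl{{\to}\text{-}l}{\R,\Gamma\seq\Delta,\lf xB\quad\R,\Gamma',\lf xC\seq\Delta'}{\R,\Gamma,\Gamma',\lf x{B\to C}\seq\Delta,\Delta'}\qquad
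\rl{{\to}\text{-}r}{\R,\Gamma,\lf xB\seq\Delta,\lf xC}{\R,\Gamma\seq\Delta,\lf x{B\to C}}\\[1ex]
\rl{\land\text{-}l}{\R,\Gamma,\lf x{B_i}\seq\Delta}{\R,\Gamma,\lf x{B_0\land B_1}\seq\Delta}\qquad
\rl{\land\text{-}r}{\R,\Gamma\seq\Delta,\lf xB\quad\R,\Gamma\seq\Delta,\lf xC}{\R,\Gamma\seq\Delta,\lf x{B\land C}}\\[1ex]
\rl{\lor\text{-}l}{\R,\Gamma,\lf xB\seq\Delta\quad\R,\Gamma,\lf xC\seq\Delta}{\R,\Gamma,\lf x{B\lor C}\seq\Delta}\qquad
\rl{\lor\text{-}r}{\R,\Gamma\seq\Delta,\lf x{B_i}}{\R,\Gamma\seq\Delta,\lf x{B_0\lor B_1}}\\[1ex]
\rl{\Diamond\text{-}l}{\R,xRy,\Gamma,\lf yB\seq\Delta}{\R,\Gamma,\lf x{\Diamond B}\seq\Delta}\ y\text{ fresh}\qquad
\rl{\Diamond\text{-}r}{\R,xRy,\Gamma\seq\Delta,\lf yB}{\R,xRy,\Gamma\seq\Delta,\lf x{\Diamond B}}\\[1ex]
\rl{\Box\text{-}l}{\R,xRy,\Gamma,\lf yB\seq\Delta}{\R,xRy,\Gamma,\lf x{\Box B}\seq\Delta}\qquad
\rl{\Box\text{-}r}{\R,xRy,\Gamma\seq\Delta,\lf yB}{\R,\Gamma\seq\Delta,\lf x{\Box B}}\ y\text{ fresh}
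\end{gather*}
\caption{The rules of $\labKfour$, where $i\in\{0,1\}$.}
\label{fig:rules}
\end{figure}

\begin{definition}[$\infty$-proofs]
A \demph{preproof} is a possibly infinite derivation. A \demph{trace} along an infinite branch $(S_i)_{i<\omega}$ is a sequence of labels $(x_i)_{i<\omega}$ such that, for each $i$, either $x_{i+1}=x_i$ or $x_iRx_{i+1}$ occurs in $S_i$. It is \demph{progressing} if it is not eventually constant. An \demph{$\infty$-proof} is a preproof with a progressing trace along every infinite branch. We write $\labIGL\vdash\lf xA$ (resp.\ $\mlIGL\vdash\lf xA$) if ${}\seq\lf xA$ has an $\infty$-proof in $\labIKfour$ (resp.\ $\mlIKfour$).
\end{definition}

The rest of the paper proves the following. The equivalence of (2)--(5) is the main theorem of~\cite{DGM}.

\begin{theorem}[Characterisation of $\IGL$]\label{thm:main}
For every formula $A$ and label $x$ the following are equivalent:
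\begin{enumerate}
\item[(1)] ${}\seq\lf xA$ has a cut-free $\infty$-proof in $\labIKfour$;
\item[(2)] $\labIGL\vdash\lf xA$;
\item[(3)] $\mlIGL\vdash\lf xA$;
\item[(4)] $\birelIGL\vDash A$;
\item[(5)] $\predIGL\vDash A$.
\end{enumerate}
\end{theorem}

The implications from (1) to (2) and from (2) to (3) hold by definition.

\section{Soundness}\label{sec:sound}

An \demph{interpretation} of a finite forest $F$ of labels in a birelational model $\B$ is a map $I:F\to W$ such that $I(u)\RB I(v)$ whenever $v$ is a child of $u$. The frame conditions let us move interpretations upwards.

\begin{lemma}[Lifting, \cite{Simpson}]\label{lem:lift}
If $I$ interprets $F$, $x\in F$ and $w\geq I(x)$, then some interpretation $I'$ of $F$ has $I'(x)=w$ and $I'(u)\geq I(u)$ for all $u\in F$.
\end{lemma}

A countermodel to the conclusion of a preproof therefore determines an infinite branch of false sequents, and no trace along that branch can progress.

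\begin{theorem}[Soundness]\label{thm:sound}
If $\mlIGL\vdash\lf xA$ then $\birelIGL\vDash A$.
\end{theorem}

Moreover, a Kripke structure can be read as a birelational model on the pairs $(w,d)$.

\begin{proposition}\label{prop:pred}
Every formula valid in $\birelIGL$ is valid in $\predIGL$.
\end{proposition}

\section{Recovering $\infty$-proofs from finite proof search}\label{sec:search}

From now on fix $\lf xA$ as in Theorem~\ref{thm:main}, and let $\Sigma$ be the finite set of subformulas of $A$. We identify labels with natural numbers, so that the formula to be proved is $\lf0A$.

\subsection{States and steps}

A \demph{state} is a sequent $\R,\Gamma\seq\gamma$ such that, for some $n$:
\begin{itemize}
\item $\R$ is the proper ancestor relation of a tree on $\{0,\dots,n\}$ in which parents are smaller than their children;
\item $\Gamma$ is a set, and $\Gamma\cup\{\gamma\}$ consists of formulas $\lf xB$ with $x\leq n$ and $B\in\Sigma$.
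\end{itemize}
We call $\gamma$ the \demph{goal}, $0,\dots,n$ the labels of the state, and $y=n+1$ its \demph{new label}. We write $\R+xRy$ for the proper ancestor relation after $y$ has been added as a child of $x$.

The \demph{steps} on a state are listed in Figure~\ref{fig:steps}. They are the logical rules, arranged so that nothing on the left is lost. Their premisses are again states.

\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
$E$ & left step on $\lf xE\in\Gamma$ & right step on $\gamma=\lf xE$\\ \hline
$p$ & no premisses; requires $\gamma=\lf xp$ & (no step)\\
$\bot$ & no premisses & (no step)\\
$B_0\land B_1$ & $\Gamma,\lf x{B_0},\lf x{B_1}\seq\gamma$ & $\Gamma\seq\lf x{B_0}$ \ and \ $\Gamma\seq\lf x{B_1}$\\
$B_0\lor B_1$ & $\Gamma,\lf x{B_0}\seq\gamma$ \ and \ $\Gamma,\lf x{B_1}\seq\gamma$ & $\Gamma\seq\lf x{B_i}$\\
$B\to C$ & $\Gamma\seq\lf xB$ \ and \ $\Gamma,\lf xC\seq\gamma$ & $\Gamma,\lf xB\seq\lf xC$\\
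$\Box B$ & $\Gamma,\lf zB\seq\gamma$ & $\R+xRy,\Gamma\seq\lf yB$\\
$\Diamond B$ & $\R+xRy,\Gamma,\lf yB\seq\gamma$ & $\Gamma\seq\lf zB$
\end{tabular}
\caption{Premisses of the steps on a state $\R,\Gamma\seq\gamma$ with new label $y$. We omit $\R$ where it is unchanged. Each choice of $i\in\{0,1\}$, or of $z$ with $xRz\in\R$, gives a separate step.}
\label{fig:steps}
\end{figure}

\begin{observation}\label{obs:steps}
Each step abbreviates a finite, nonempty derivation in $\labIKfour$ that uses neither $\mathsf{cut}$ nor $\mathsf{th}$.
\end{observation}

A step is \demph{allowed} unless it is a left step on a formula $\lf x{\Diamond B}$ that already has a witness, i.e.\ a label $z$ with $xRz\in\R$ and $\lf zB\in\Gamma$. A \demph{history} is a finite or infinite sequence of states $S_0,S_1,\dots$, where $S_0$ is ${}\seq\lf0A$ and each $S_{t+1}$ is a premiss of an allowed step on $S_t$.

Both $\R$ and $\Gamma$ increase along a history, so the trees of its states have a union, the \demph{tree of the history}. Since witnesses persist:
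\begin{equation}\label{eq:children}
\text{along a history, left steps give each label at most $|\Sigma|$ children.}\tag{$*$}
\end{equation}
Any other child of $x$ is created by a right step on a goal $\lf x{\Box B}$.

\subsection{Loops and their unfolding}

A \demph{homomorphism} $h$ from a state $\R,\Gamma\seq\gamma$ to a state $\R',\Gamma'\seq\gamma'$ is a map between their labels such that $h(\R)\subseteq\R'$, $h(\Gamma)\subseteq\Gamma'$ and $h(\gamma)=\gamma'$. It need not be injective.

\begin{definition}[Loops]
A \demph{loop} in a history is a homomorphism $h:S_s\to S_t$, with $s<t$, for which some label $k$ of $S_s$, the \demph{pivot}, satisfies
\[
h(i)=i\ \text{ for all }i<k,\qquad\text{and}\qquad kRh(k)\ \text{ occurs in }S_t.
\]
\end{definition}

\begin{definition}[Closed and open histories]
The \demph{closed} histories form the least set of finite histories such that:
\begin{itemize}
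\item if $H$ contains a loop, then $H$ is closed;
\item if, for some allowed step on the last state of $H$, the extension $HS$ is closed for every premiss $S$, then $H$ is closed.
\end{itemize}
All other finite histories are \demph{open}.
\end{definition}

\begin{example}[L\"ob's axiom]
Let $L=\Box(\Box p\to p)$ and $A=L\to\Box p$. Two right steps lead to the state $0R1,\lf0L\seq\lf1p$. Now apply the left steps on $\lf0L$ and on $\lf1{\Box p\to p}$. One premiss has $\lf1p$ on both sides. The other has goal $\lf1{\Box p}$, and a right step leads to
\[
0R1,\ 0R2,\ 1R2,\ \lf0L,\ \lf1{\Box p\to p}\ \seq\ \lf2p.
\]
The map $0\mapsto0$, $1\mapsto2$ is a loop with pivot $1$. Hence the history $(S_0)$ is closed.
\end{example}

On reaching a loop we can repeat the earlier steps, with labels renamed by $h$. On an infinite branch of the resulting preproof, the least pivot used infinitely often supplies a progressing trace.

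\begin{proposition}[Unfolding]\label{prop:unfold}
If $(S_0)$ is closed, then ${}\seq\lf0A$ has a cut-free $\infty$-proof in $\labIKfour$.
\end{proposition}

\section{From infinite paths to loops}\label{sec:paths}

Consider finite forests whose vertices are coloured from a fixed finite set. Write $F\preceq G$ if some map $F\to G$ preserves colours and the proper ancestor relation. Such a map need not preserve greatest common ancestors, so the next lemma is easier than Kruskal's theorem and does not require Higman's lemma.

\begin{lemma}[Forests]\label{lem:forest}
For every sequence $F_0,F_1,\dots$ of such forests there are $i<j$ with $F_i\preceq F_j$.
\end{lemma}

We apply it to the subtrees rooted along an infinite path. This gives a map that moves one subtree into a proper part of itself, at a later time, and fixes all other labels. It remains to make the goals match. If some goal recurs infinitely often, we keep it outside the subtrees. Otherwise we choose the path by following the goal.

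\begin{lemma}[Paths]\label{lem:path}
If the tree of a history has an infinite path, then the history contains a loop.
\end{lemma}

\section{Completeness of $\labIGL$ via open histories}\label{sec:completeness}

By definition, an open history $H$ has two properties:
\begin{itemize}
\item[(O1)] $H$ contains no loop;
\item[(O2)] every allowed step on the last state of $H$ has a premiss $S$ such that $HS$ is open.
\end{itemize}
Write $\R_H,\Gamma_H\seq\gamma_H$ for the last state of a finite history $H$. Call $H$ \demph{saturated} if it is open and no allowed left step extends it to an open history $H'$ with $\gamma_{H'}=\gamma_H$ and $\Gamma_{H'}\neq\Gamma_H$.

Left steps can go on for ever, for instance from $\lf0{\Diamond p}$ and $\lf0{\Box\Diamond p}$. By Lemma~\ref{lem:path} they cannot do so while the history stays open.

\begin{lemma}[Saturation]\label{lem:sat}
Every open history is a prefix of a saturated history with the same final goal.
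\end{lemma}

\begin{definition}[Countermodel]
Suppose that $(S_0)$ is open. The worlds of $\K$ are the saturated histories, ordered by the prefix relation. For a world $w$, let $D_w$ be the set of labels of its last state, and put
\[
R_w=\{(x,z)\mid xRz\in\R_w\},\qquad \Prop_w(p)=\{x\mid\lf xp\in\Gamma_w\}.
\]
We also put
\[
\Delta_w=\{\gamma_H\mid H\text{ is open, $w$ is a prefix of $H$, }\R_H=\R_w\text{ and }\Gamma_H=\Gamma_w\}.
\]
\end{definition}

Prefixes need not be proper, so $\gamma_w\in\Delta_w$. The set $\Delta_w$ does the work of a multiple succedent. Its members may come from incomparable extensions of $w$, and no sequent ever has to contain two of them.

Property (O1), with Lemma~\ref{lem:path}, yields the frame condition, and (O2) yields the truth lemma.

\begin{lemma}\label{lem:frame}
$\K$ is a Kripke structure in $\predIGL$.
\end{lemma}

\begin{lemma}[Truth]\label{lem:truth}
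Each world $w$ of $\K$ satisfies every member of $\Gamma_w$ and no member of $\Delta_w$.
\end{lemma}

If $(S_0)$ is open, then Lemma~\ref{lem:sat} gives a world $w$ with $\gamma_w=\lf0A$. So $w\nvDash\lf0A$ by Lemma~\ref{lem:truth}, and $\predIGL\nvDash A$ by Lemma~\ref{lem:frame}. If $(S_0)$ is closed, then Proposition~\ref{prop:unfold} applies. This proves:

\begin{theorem}[Cut-free completeness]\label{thm:complete}
If $\predIGL\vDash A$, then ${}\seq\lf0A$ has a cut-free $\infty$-proof in $\labIKfour$.
\end{theorem}

Together with Theorem~\ref{thm:sound} and Proposition~\ref{prop:pred}, this establishes Theorem~\ref{thm:main}.

\section{Conclusions}

We have obtained all four characterisations of $\IGL$ from a single countermodel construction, carried out in $\labIGL$ and within $\mathrm{ZFC}$. The cut-free completeness of $\mlIGL$, also shown in~\cite{DGM}, is immediate from item (1) of Theorem~\ref{thm:main}.

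The authors of~\cite{DGM} expected full cut-elimination to hold for $\labIGL$. The implication from (2) to (1) confirms that cut is redundant in proofs of formulas. Our argument is semantic and provides no reduction procedure, and it would still be interesting to have one. Note also that, while each domain of $\K$ is finite, its set of worlds need not be. For the finite model property we refer to~\cite{FD}.

\begin{thebibliography}{99}
\small
\bibitem{AP} J.~P. Aguilera and L.~Pacheco. Intuitionistic G\"odel-L\"ob without sharps. \emph{ACM Transactions on Computational Logic}, 2025.
\bibitem{DGM} A.~Das, I.~van der Giessen and S.~Marin. Intuitionistic G\"odel-L\"ob logic, \`a la Simpson: labelled systems and birelational semantics. In \emph{CSL 2024}, LIPIcs 288, 22:1--22:18, 2024. arXiv:2309.00532.
\bibitem{FD} D.~Fern\'andez-Duque. Fine selection for intuitionistic modal logic: $\mathsf{IK4}$ and $\mathsf{IGL}$. arXiv:2609.27078, 2026.
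\bibitem{vdGI} I.~van der Giessen and R.~Iemhoff. Sequent calculi for intuitionistic G\"odel-L\"ob logic. \emph{Notre Dame Journal of Formal Logic} 62(2):221--246, 2021.
\bibitem{Hermant} O.~Hermant. Semantic cut elimination in the intuitionistic sequent calculus. In \emph{TLCA 2005}, LNCS 3461, 221--233, 2005.
\bibitem{Kruskal} J.~B. Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. \emph{Transactions of the AMS} 95:210--225, 1960.
\bibitem{Lyon} T.~S. Lyon. Unraveling loops, recognizing cycles: cyclic nested sequents for (intuitionistic) Grzegorczyk logic. arXiv:2612.11111, 2026.
\bibitem{NW} C.~St.~J.~A. Nash-Williams. On well-quasi-ordering finite trees. \emph{Proceedings of the Cambridge Philosophical Society} 59:833--835, 1963.
\bibitem{Piazza} M.~Piazza. A Kruskal decision procedure for intuitionistic modal logic IK4. arXiv:2608.10283, 2026.
\bibitem{Shamkanov} D.~S. Shamkanov. Circular proofs for the G\"odel-L\"ob provability logic. \emph{Mathematical Notes} 96:575--585, 2014.
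\bibitem{Simpson} A.~K. Simpson. \emph{The Proof Theory and Semantics of Intuitionistic Modal Logic}. PhD thesis, University of Edinburgh, 1994.
\bibitem{Solovay} R.~M. Solovay. Provability interpretations of modal logic. \emph{Israel Journal of Mathematics} 25:287--304, 1976.
\end{thebibliography}

\appendix

\section{Appendix for Section~\ref{sec:sound}}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $I'$ agree with $I$ outside the tree containing $x$. Put $I'(x)=w$ and treat the other vertices of that tree in order of distance from $x$. Each such $v$ has exactly one neighbour $u$ nearer to $x$, and $I'(u)\geq I(u)$ is already defined. If $v$ is a child of $u$, then (F1) gives $I'(v)\geq I(v)$ with $I'(u)\RB I'(v)$. If $v$ is the parent of $u$, then (F2) gives $I'(v)\geq I(v)$ with $I'(v)\RB I'(u)$. This accounts for every edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
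Take an $\infty$-proof of ${}\seq\lf xA$ in $\mlIKfour$, and suppose that $w\nvDash A$ in some $\B\in\birelIGL$. Say that an interpretation $I$ of $F$ \emph{refutes} $\R,\Gamma\seq\Delta$ if $F$ contains the labels of the sequent and:
\begin{itemize}
\item for each $uRv\in\R$, $u$ is a proper ancestor of $v$ in $F$ (so $I(u)\RB I(v)$, by transitivity);
\item $I(u)\vDash B$ for each $\lf uB\in\Gamma$, and $I(u)\nvDash B$ for each $\lf uB\in\Delta$.
\end{itemize}
We construct a branch $(S_i)_{i<\omega}$, forests $F_i$ on the labels occurring in $S_0,\dots,S_i$, and interpretations $I_i$ of $F_i$ refuting $S_i$, with $I_{i+1}(u)\geq I_i(u)$ for $u\in F_i$. Start with $I_0(x)=w$. A refuted sequent $S_i$ does not conclude $\mathsf{id}$ or $\bot\text{-}l$. The other rules are handled as follows.
\begin{itemize}
\item ${\to}\text{-}r$ on $\lf u{B\to C}$. Some $w'\geq I_i(u)$ satisfies $B$ but not $C$. Move $u$ to $w'$ by Lemma~\ref{lem:lift}. The left-hand side stays true by monotonicity, and there is no other formula on the right.
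\item $\Box\text{-}r$ on $\lf u{\Box B}$. There are $w',v$ with $I_i(u)\leq w'\RB v$ and $v\nvDash B$. Move $u$ to $w'$ in the same way, and add the fresh label as a child of $u$ with value $v$.
\item $\Diamond\text{-}l$ on $\lf u{\Diamond B}$. Add the fresh label as a child of $u$, with value an $R^\B$-successor of $I_i(u)$ satisfying $B$.
\item $\mathsf{cut}$ on $\lf uB$. If $u\notin F_i$, add it as an isolated vertex with any value. Take the left premiss if $B$ fails at the value of $u$, and the right premiss otherwise.
\item For every other rule, $I_i$ itself refutes a premiss. This is immediate for the structural rules and $\mathsf{tr}$, and follows from the clause for the principal formula for the logical rules.
\end{itemize}
The branch has a progressing trace $(x_i)_{i<\omega}$. Let $i_0<i_1<\cdots$ be the indices $i$ with $x_{i+1}\neq x_i$. Then $x_{i_n}Rx_{i_{n+1}}$ occurs in $S_{i_n}$, so for all $n$
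\[
I_{i_n}(x_{i_n})\RB I_{i_n}(x_{i_{n+1}})\leq I_{i_{n+1}}(x_{i_{n+1}}).
\]
This contradicts $\B\in\birelIGL$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pred}]
Given $\K\in\predIGL$, let the worlds of $\B$ be the pairs $(w,d)$ with $d\in D_w$. Put $(w,d)\leq(w',d)$ when $w\leq w'$, put $(w,d)\RB(w,e)$ when $dR_we$, and let $V(w,d)=\{p\mid d\in\Prop_w(p)\}$. Both (F1) and (F2) hold because $dR_we$ and $w\leq w'$ imply $dR_{w'}e$. The two conditions defining $\predIGL$ say exactly that $\B\in\birelIGL$. Finally, the clauses for $(w,d)\vDash B$ are those for $w\vDash\lf dB$, so a formula true throughout $\B$ is true throughout $\K$.
\end{proof}

\section{Appendix for Section~\ref{sec:search}}

\begin{proof}[Proof of Observation~\ref{obs:steps}]
We work bottom-up. For the step on $p$, weaken and apply $\mathsf{id}$. For any other left step, first copy the principal formula by contraction; for $\land$ make two copies, and for $\to$ also copy all of $\Gamma$. Then, for left and right steps alike, apply the corresponding logical rule (twice for $\land\text{-}l$). If it introduces $xRy$, use $\mathsf{tr}$ to add $uRy$ for each $uRx\in\R$. Finally remove repeated formulas by weakening.
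\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unfold}]
Follow the inductive definition of closedness from $(S_0)$, stopping as soon as a loop appears. Since steps have at most two premisses, this gives a finite, prefix-closed set $\D$ of histories, each of one of two kinds.
\begin{itemize}
\item An \emph{inner} history $H$ has no loop. It comes with a step on its last state such that $HS\in\D$ for all premisses $S$.
\item A \emph{bud} $(S_0,\dots,S_t)$ comes with a loop $h:S_s\to S_t$. Its \emph{companion} $(S_0,\dots,S_s)$ is inner.
\end{itemize}
We generate a tree of triples $(H,\sigma,U)$, where $H\in\D$, $U$ is a state, and $\sigma$ is a homomorphism from the last state of $H$ to $U$. The root is $((S_0),\mathrm{id},S_0)$.
\begin{itemize}
\item If $H$ is inner, apply to $U$ the step of $H$, with $\sigma(x)$ and $\sigma(z)$ in place of $x$ and $z$. This is a step on $U$, though perhaps not an allowed one, because $\sigma$ is a homomorphism. If it creates a label, extend $\sigma$ by sending the new label of the last state of $H$ to that of $U$. By inspection of Figure~\ref{fig:steps}, $\sigma$ is then a homomorphism from each premiss $S$ of the original step to the corresponding premiss $U'$. Continue with the triples $(HS,\sigma,U')$.
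\item If $H$ is a bud with loop $h$ and companion $H'$, \emph{jump} to $(H',\sigma\circ h,U)$.
\end{itemize}
No two jumps are consecutive, so the states $U$ form a tree of steps. By Observation~\ref{obs:steps} it expands to a cut-free preproof of $S_0$ in $\labIKfour$, in which relational atoms are never lost going upwards. Each new label exceeds all labels lower on its branch, so it is fresh.

Consider an infinite branch and the triples along it. Steps lengthen $H$ and $\D$ is finite, so there are infinitely many jumps. These involve only finitely many pivots; let $k$ be the least that is used infinitely often. Choose a jump with pivot $k$ after which no smaller pivot is used. From then on $k$ is in the domain of $\sigma$: steps only add labels, and a jump with pivot $k'\geq k$ leads to a state having the labels $0,\dots,k'$.

From then on, too, $\sigma(k)$ is unchanged by steps, and by jumps with pivot greater than $k$, whose loops fix $k$. A jump with pivot $k$ changes it to $\sigma(h(k))$. Here $kRh(k)$ occurs in the last state of the bud, so $\sigma(k)R\sigma(h(k))$ occurs in $U$. The successive values of $\sigma(k)$ thus form an infinite sequence $z_0<z_1<\cdots$ such that each atom $z_iRz_{i+1}$ occurs in all sufficiently high sequents of the branch. The trace that waits at $z_i$ until this atom is present, and then moves to $z_{i+1}$, is progressing.
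\end{proof}

\section{Appendix for Section~\ref{sec:paths}}

We use Ramsey's theorem in the following form: if the pairs of natural numbers are divided into finitely many classes, then all pairs from some infinite set lie in one class.

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Call an infinite sequence \emph{bad} if it is a counterexample, and suppose there is one. Choose $F_0,F_1,\dots$ in turn, each with as few vertices as possible subject to $F_0,\dots,F_i$ beginning a bad sequence. Then $(F_i)_{i<\omega}$ is bad, and in particular no $F_i$ is empty. Split $F_i$ into a root $r_i$, the forest $F_i^0$ of proper descendants of $r_i$, and the forest $F_i^1$ of the remaining trees. For $i<j$, one of the statements
\[
r_i\text{ and }r_j\text{ have the same colour},\qquad F_i^0\preceq F_j^0,\qquad F_i^1\preceq F_j^1
\]
fails, since together they give $F_i\preceq F_j$. By Ramsey's theorem, the same one fails for all $i<j$ in some infinite set $J$. It is not the first, as there are finitely many colours. So $(F_j^e)_{j\in J}$ is bad for some $e\in\{0,1\}$.

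Let $m=\min J$. For $i<m$ and $j\in J$ we have $F_i\not\preceq F_j^e$, because $F_j^e\preceq F_j$. Hence $F_0,\dots,F_{m-1}$ followed by $(F_j^e)_{j\in J}$ is bad. But $F_m^e$ has fewer vertices than $F_m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Let $(S_t)_{t<\omega}$ be the history and $T$ its tree. The \emph{cone} of a label consists of that label and its descendants in $T$. We first choose a path $y_0Ry_1R\cdots$ in $T$ and times $t_0<t_1<\cdots$ such that $y_i$ is a label of $S_{t_i}$.

\emph{Case 1: some goal $\lf zC$ occurs infinitely often.} Take an infinite path with $y_0>z$, by dropping an initial part of the given one, and take sufficiently late times $t_i$ at which the goal is $\lf zC$. Then $z$ lies outside the cone of every $y_i$.

\emph{Case 2: every goal occurs finitely often.} As $\Sigma$ is finite, each label carries the goal only finitely often. With~\eqref{eq:children} it follows that $T$ is finitely branching. Call a label \emph{busy} if its cone contains the label of the goal at infinitely many times. The root is busy, and every busy label has a busy child. Take a path of busy labels $y_i$, and increasing times $t_i$ at which the label of the goal lies in the cone of $y_i$.

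In either case let $P_i$ be the finite tree of labels of $S_{t_i}$ in the cone of $y_i$. Colour $u\in P_i$ by the pair
\[
\bigl(\{B\mid\lf uB\text{ is on the left of }S_{t_i}\},\ \{B\mid\lf uB\text{ is the goal of }S_{t_i}\}\bigr).
\]
Lemma~\ref{lem:forest} gives $i<j$ and a map $h:P_i\to P_j$ preserving colours and proper ancestors. Extend $h$ by the identity on the other labels of $S_{t_i}$. We check that it is a homomorphism $S_{t_i}\to S_{t_j}$.
\begin{itemize}
\item Formulas on the left are preserved: inside $P_i$ by the colours, and outside because left-hand sides increase.
\item The goal is preserved: in Case~1 because $h(z)=z$, and in Case~2 by the colours.
\item An atom $uRv$ with both labels in $P_i$, or both outside, is preserved by construction. Otherwise $u\notin P_i$ and $v\in P_i$. Then $u$ is a proper ancestor of $y_i$, hence of $y_j$ and of $h(v)\in P_j$.
\end{itemize}
Labels smaller than $y_i$ lie outside $P_i$, so $h$ fixes them. Also $h(y_i)\in P_j$, so $y_iRh(y_i)$ occurs in $S_{t_j}$. Thus $h$ is a loop with pivot $y_i$.
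\end{proof}

\section{Appendix for Section~\ref{sec:completeness}}

\begin{proof}[Proof of Lemma~\ref{lem:sat}]
As long as the history is not saturated, extend it by an allowed left step that keeps it open, keeps the goal and enlarges $\Gamma$. Suppose this never stops. By (O1) the resulting infinite history has no loop. Its tree is infinite, since $\Gamma$ keeps growing and $\Sigma$ is finite. The tree is finitely branching by~\eqref{eq:children}, since only finitely many right steps were taken. By K\"onig's lemma an infinite, finitely branching tree has an infinite path. This contradicts Lemma~\ref{lem:path}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
There is a world by Lemma~\ref{lem:sat}. The sets $D_w$, $R_w$ and $\Prop_w(p)$ increase with $w$, each $D_w$ contains $0$, and each $R_w$ is transitive. Suppose that $w_0\leq w_1\leq\cdots$ and $d_iR_{w_{i+1}}d_{i+1}$ for all $i$. Then $d_0<d_1<\cdots$, so the union of the $w_i$ is an infinite history whose tree has an infinite path. By Lemma~\ref{lem:path} it contains a loop. That loop lies in some $w_i$, contradicting (O1).
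\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:truth}]
We show by induction on $E$, for all $w$ and $x$ at once, that $\lf xE\in\Gamma_w$ implies $w\vDash\lf xE$ and that $\lf xE\in\Delta_w$ implies $w\nvDash\lf xE$. In each compound case we list memberships of immediate subformulas, from which the claim follows by the induction hypothesis.

\smallskip
\emph{Suppose that $\lf xE\in\Gamma_w$.} We apply (O2) to left steps on $\lf xE$. By saturation, a premiss that keeps the goal and gives an open history adds nothing on the left.
\begin{itemize}
\item $E=p$. The claim holds by the definition of $\K$.
\item $E=\bot$. This is impossible by (O2), as the step has no premisses.
\item $E=B_0\land B_1$. Both $\lf x{B_0}$ and $\lf x{B_1}$ are in $\Gamma_w$.
\item $E=B_0\lor B_1$. One of $\lf x{B_0}$ and $\lf x{B_1}$ is in $\Gamma_w$.
\item $E=\Diamond B$. The step would enlarge $\Gamma_w$, so it is not allowed. Hence $\lf zB\in\Gamma_w$ for some $z$ with $xR_wz$.
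\item $E=\Box B$. Let $v\geq w$ and $xR_vz$. Then $\lf xE\in\Gamma_v$, and the step at $v$ for $z$ gives $\lf zB\in\Gamma_v$.
\item $E=B\to C$. Let $v\geq w$. Then $\lf xE\in\Gamma_v$, and one premiss of the step at $v$ gives an open history. If it is the first, then $\lf xB\in\Delta_v$. If it is the second, then $\lf xC\in\Gamma_v$.
\end{itemize}

\emph{Suppose that $\lf xE\in\Delta_w$.} Let $H$ be an open extension of $w$ ending in $\R_w,\Gamma_w\seq\lf xE$. We apply (O2) to $H$.
\begin{itemize}
\item $E=p$. Here $\lf xp\notin\Gamma_w$, since otherwise a step without premisses would apply. So $w\nvDash\lf xp$.
\item $E=\bot$. There is nothing to prove.
\item $E=B_0\land B_1$. The right step puts one of $\lf x{B_0}$ and $\lf x{B_1}$ in $\Delta_w$.
\item $E=B_0\lor B_1$. The two right steps put both $\lf x{B_0}$ and $\lf x{B_1}$ in $\Delta_w$.
\item $E=\Diamond B$. For each $z$ with $xR_wz$, the right step for $z$ puts $\lf zB$ in $\Delta_w$.
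\item $E=B\to C$. The right step gives an open history, which extends to a world $v\geq w$ by Lemma~\ref{lem:sat}. We have $\lf xB\in\Gamma_v$ and $\lf xC=\gamma_v\in\Delta_v$.
\item $E=\Box B$. In the same way we obtain a world $v\geq w$ and a label $y$ with $xR_vy$ and $\lf yB=\gamma_v\in\Delta_v$.\qedhere
\end{itemize}
\end{proof}

\end{document}
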